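\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OP}{\mathcal{O}_{\pr}}
\newcommand{\oP}{o_{\pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{A Short Proof of Estimation and Recovery\\
of a Planted Dense Subgraph from One Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one SI cascade on an unobserved sparse random graph in which
$\lfloor n^\alpha\rfloor$ vertices, $\alpha>1/2$, form a dense subgraph.
Dreveton, M\"urmann and Thiran proved that the infection times suffice to
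locate the phase in which this subgraph is explored and to estimate all
parameters of the model. We give a short, self-contained proof of their
theorem. After averaging over the graph, Sellke's construction turns the
cascade into a deterministic function of two exponential samples. Markov's
inequality, Chebyshev's inequality and the law of large numbers then replace
all estimates on graph cuts. The argument also gives more: it finds the first
infection in the dense subgraph exactly, it misses no planted vertex, it
improves the rate for the background density, and it allows the internal
density to tend to zero.
\end{abstract}

\section{Introduction}

The times at which an epidemic or a rumor reaches the members of a population
are often easier to record than the contacts along which it spreads. This
raises the question of what these times say about the contact graph. They need
not determine it: two non-isomorphic graphs can give the same law to the
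ordered infection times \citep{LK26}. Large structures can nevertheless be
visible, as \citet{MS24} and \citet{BMS25} show for vertices of high degree.

\citet{DMT26} study a sparse Erd\H{o}s--R\'enyi graph with a planted dense
component. Their main theorem provides estimators, computed from the times of
one cascade, for the beginning and the end of the exploration of this component
and for the three parameters of the model. Their proof, the only one we know
of, conditions on the graph, so that each waiting time is exponential with rate
equal to the size of a random cut. It controls these cuts by union bounds over
four families of vertex sets, and it compares the exploration with a sum of
geometric variables. It then analyzes a binned change-point statistic by
martingale inequalities, and a pseudo-likelihood on a data-dependent window.

In this paper, we prove the theorem without any of these steps. Two
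observations make this possible.

The first is that the graph never needs to be revealed. Once the edges are
averaged out, each vertex can be given an independent exponential threshold,
and it is infected when the infection pressure on its block reaches that
threshold. An infected vertex exerts less pressure as it ages, but the total
loss of slope is at most the pressure accumulated so far
(Lemma~\ref{lem:slope}). This deterministic inequality takes the place of cut
concentration.

The second is that the dense phase is easy to see in real time. The hypothesis
of the theorem says that the whole phase is much shorter than the single
waiting time that precedes it. Moreover, infection number
$\lceil\sqrt n\rceil$ falls inside the phase. One time window around this
infection therefore identifies both endpoints, and a suitable width is given by
the time that the number of infected vertices takes to double.

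The tools are classical. The threshold construction is due to
\citet{Sellke83}; see also \citet[Section~3.2]{BP18}. It has been used for
statistical inference by \citet{KCKR19} and, with age-dependent infectivity, by
\citet{DL22}. Our bound on the duration of the dense phase uses the sum by
which \citet{Janson99} computes the flooding time of the complete graph, and
reading a growth rate from a doubling time is common practice in epidemiology.
From \citet{DMT26} we take the division of the cascade into three phases, the
remark that the dense one starts before step $\sqrt n$, the estimator of the
background density, and the rules that turn the two endpoints into estimates of
the component and of its size. We use none of their results. Our estimators of
the endpoints and of the internal density differ from theirs, and we make no
claim about their algorithm.

Section~\ref{sec:setup} states the results and defines the estimators.
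Section~\ref{sec:curve} describes the cascade through thresholds.
Sections~\ref{sec:detection} and~\ref{sec:estimation} deduce the theorems, and
Section~\ref{sec:proofs} contains the remaining proofs of
Section~\ref{sec:curve}.

\paragraph*{Notations}
Limits are taken as $n\to\infty$, and $n$ is assumed large throughout. The
relation $a_n\ll b_n$ means $a_n/b_n\to0$, and \emph{w.h.p.} means with
probability $1-o(1)$. We write $X_n=\OP(z_n)$ when
$\lim_{C\to\infty}\limsup_n\pr(|X_n|>Cz_n)=0$, and $X_n=\oP(z_n)$ when
$X_n/z_n\to0$ in probability. In such statements, $X_n$ may be infinite or
undefined on an event of probability $o(1)$.

\section{Definitions and Main Results}
\label{sec:setup}

\subsection{Graph and cascade model}

The vertex set $V$ is the disjoint union of a dense component $V_1$ of size
$n_1:=\lfloor n^\alpha\rfloor$ and a background $V_0$ of size $n_0:=n-n_1$. Put
$p_{uv}:=\xi$ if $u,v\in V_1$, and $p_{uv}:=p=p_n$ otherwise. In the graph
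$G(n,p,\alpha,\xi)$, each pair $\{u,v\}$ is an edge with probability $p_{uv}$,
independently. Edges receive independent $\Exp(1)$ weights $W_{uv}$, and we set
$W_{uv}:=\infty$ for non-edges.

The cascade starts from a uniformly chosen source $u_1$. The exploration time
$T(v)\in[0,\infty]$ of a vertex $v$ is its weighted distance from $u_1$; this
is the SI process with transmission rate $1$. Let $0=t_1\le\dots\le t_n$ be the
ordered exploration times and $u_1,u_2,\dots$ the explored vertices in the same
order. The finite times are almost surely distinct. The two indices to be
located are
\[
 K_1:=\min\{k: u_k\in V_1\}
 \qquad\text{and}\qquad
 K_2^\star:=K_1+n_1 .
\]

\subsection{Main results}

The estimators below are defined in Section~\ref{sec:overview}. They are
functions of $(t_1,\dots,t_n)$ only.

\begin{theorem}[Localization and estimation]
\label{thm:main}
Fix $\alpha\in(1/2,1)$. Let $\xi\in(0,1]$, possibly depending on $n$, and
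suppose that
\begin{equation}
\label{eq:hyp}
 1\ll np\ll \xi\,n^{2\alpha-1}/\log n .
\end{equation}
\begin{enumerate}
\item The estimated endpoints satisfy
\[
 \pr\bigl(\wh K_1=K_1\bigr)=1-o(1)
 \qquad\text{and}\qquad
 \bigl|\wh K_2-K_2^\star\bigr|=\OP\Bigl(\frac{np\log n}{\xi}\Bigr).
\]
\item The estimated parameters satisfy
\[
 \frac{|\wh p-p|}{p}=\OP\Bigl(\frac1{np}+\frac1{\sqrt n}\Bigr),
 \qquad
 \frac{|\wh\xi-\xi|}{\xi}=\oP(1),
 \qquad
 |\wh\alpha-\alpha|=\OP\Bigl(\frac{n^{1-\alpha}p}{\xi}\Bigr).
\]
\end{enumerate}
\end{theorem}

For constant $\xi$, condition~\eqref{eq:hyp} is the hypothesis of
\citet[Theorem~1]{DMT26}, and all five of their conclusions follow. Two are
sharpened: they obtain $|\wh K_1-K_1|\le4.1\log n$ w.h.p., and a relative error
$\OP(1/\sqrt{np})$ for $\wh p$. They also anticipate, without proof, an
extension to $\xi\to0$.

When the vertex labels are observed, the same estimators recover $V_1$. The
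next statement implies the guarantee of their Theorem~2, which allows
$\OP(np\log n)$ errors of each kind.

\begin{theorem}[Recovery]
\label{thm:recovery}
Under the assumptions of Theorem~\ref{thm:main}, the set
$\wh V_1:=\{u_k:\wh K_1\le k<\wh K_2\}$ satisfies
\[
 \pr\bigl(V_1\subseteq\wh V_1\bigr)=1-o(1)
 \qquad\text{and}\qquad
 \bigl|\wh V_1\cap V_0\bigr|=\OP\Bigl(\frac{np\log n}{\xi}\Bigr).
\]
\end{theorem}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}
\label{sec:overview}

We assume~\eqref{eq:hyp} from now on, and we write
\[
 d:=np,\qquad \eps:=\frac{\log n}{\xi n_1},\qquad m:=\lceil\sqrt n\,\rceil .
\]
In this notation, \eqref{eq:hyp} reads
\begin{equation}
\label{eq:scales}
 d\to\infty\qquad\text{and}\qquad d\,n^{1-\alpha}\eps\to0 .
\end{equation}
In particular $d\eps\to0$, $\eps\to0$ and $\xi n_1\to\infty$. Condition
\eqref{eq:hyp} also gives $p\le\xi$.

The cascade enters $V_1$ after about $n^{1-\alpha}$ steps, when a typical
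waiting time is $1/(dn^{1-\alpha})$. It then explores all of $V_1$ within time
$2\eps$, which is much shorter by~\eqref{eq:scales}. Since
$n^{1-\alpha}\ll m\ll n_1$, steps $m$ and $2m$ occur early in this burst, while
the number of explored vertices grows exponentially at rate $\xi n_1$. We
therefore set
\[
 \Delta:=t_{2m}-t_m,\qquad w:=3\Delta\log n,
\]
and keep the steps whose times lie in $[t_m-w,\,t_m+w]$:
\[
 \wh K_1:=\min\{k:t_k\ge t_m-w\},\qquad
 \wh K_2:=1+\max\{k:t_k\le t_m+w\},\qquad
 \wh n_1:=\wh K_2-\wh K_1 .
\]
With $\mathcal W:=\{\lfloor n/3\rfloor,\dots,\lfloor n/2\rfloor\}$, the
parameters are estimated by
\[
 \wh\alpha:=\frac{\log\wh n_1}{\log n},\qquad
 \wh\xi:=\frac{\log2}{\wh n_1\Delta},\qquad
 \wh p:=\frac{|\mathcal W|}{\sum_{k\in\mathcal W}k(n-k)(t_{k+1}-t_k)} .
\]
If $t_{\lfloor n/2\rfloor+1}=\infty$, the estimators take arbitrary values. By
Proposition~\ref{prop:background}, this event has probability $o(1)$.

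\section{Exploration Curve through Thresholds}
\label{sec:curve}

\subsection{Averaging over the Graph}

Define
\[
 \phi_q(s):=-\log\bigl(1-q+qe^{-s}\bigr)\quad\text{for }s\ge0,
 \qquad \phi_q(s):=0\quad\text{for }-\infty\le s<0 .
\]
When we do not condition on the graph, the weights $W_{uv}$ of all pairs are
independent, with $\pr(W_{uv}>s)=\exp(-\phi_{p_{uv}}(s))$. The \emph{pressures}
on the two blocks at time $t$ are
\[
 H_0(t):=\sum_{u\in V}\phi_p\bigl(t-T(u)\bigr),\qquad
 H_1(t):=\sum_{u\in V_0}\phi_p\bigl(t-T(u)\bigr)
        +\sum_{u\in V_1}\phi_\xi\bigl(t-T(u)\bigr).
\]
They involve only the vertices explored before $t$. Both are continuous and
strictly increasing on $[0,\infty)$, start at $0$, and agree up to the time of
the first visit to $V_1$.

\begin{lemma}[Sellke's construction]
\label{lem:sellke}
Fix the source $u_1$. Let $Q_{u_1}:=0$, and let $(Q_v)_{v\ne u_1}$ be
independent $\Exp(1)$ thresholds. For $b\in\{0,1\}$, explore each $v\in V_b$ at
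the first time $t\ge0$ at which $H_b(t)\ge Q_v$. The resulting times
$(T(v))_{v\in V}$ have the same law as those of the cascade.
\end{lemma}

The proof is in Section~\ref{sec:pf-sellke}. We work with this construction
from now on. We also take $u_1\in V_0$, which discards an event of probability
$n_1/n=o(1)$.

Let $0=y_1<\dots<y_{n_0}$ be the ordered thresholds in $V_0$, let
$x_1<\dots<x_{n_1}$ be those in $V_1$, and put $x_0:=0$. The two samples are
independent. By memorylessness, their spacings have the representation
\citep{Renyi53}
\begin{equation}
\label{eq:spacings}
 y_{j+1}-y_j=\frac{E_j}{n_0-j}\quad(1\le j<n_0),\qquad
 x_{i+1}-x_i=\frac{E'_i}{n_1-i}\quad(0\le i<n_1),
\end{equation}
where all $E_j$ and $E'_i$ are independent $\Exp(1)$ variables. We extend both
families to infinite i.i.d.\ sequences.

Let $N_b(t):=|\{v\in V_b:T(v)\le t\}|$ and $N:=N_0+N_1$. By construction,
$N_b(t)$ counts the thresholds in $V_b$ that are at most $H_b(t)$. With
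$y_{n_0+1}=x_{n_1+1}=\infty$, this means that
\begin{equation}
\label{eq:sandwich}
 y_{N_0(t)}\le H_0(t)<y_{N_0(t)+1},\qquad
 x_{N_1(t)}\le H_1(t)<x_{N_1(t)+1}.
\end{equation}
In the other direction, the counts control the growth of the pressures.

\begin{lemma}[Slopes of the pressures]
\label{lem:slope}
At every $t>0$ that is not an exploration time,
\[
 pN(t)-H_0(t)\le H_0'(t)\le pN(t),\qquad
 \xi N_1(t)-H_1(t)\le H_1'(t)\le\xi N(t).
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $\phi_q'(s)=qe^{-s}/(1-q+qe^{-s})$. The denominator lies in
$[e^{-s},1]$, so $qe^{-s}\le\phi_q'(s)\le q$. Since also
$\phi_q(s)\ge q(1-e^{-s})$, we get
\[
 q-\phi_q(s)\le\phi_q'(s)\le q .
\]
Sum over the explored vertices, and use $0\le p\le\xi$ in the case of $H_1$.
\end{proof}

\subsection{Exploration of the Background}

The correction term for $H_0$ is negligible during the whole first half of the
cascade, whatever happens in~$V_1$.

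\begin{proposition}
\label{prop:background}
There is a random variable $\Gamma=\OP(1)$ such that, whenever $k\le n/2$ and
$t_k<t<t_{k+1}$,
\[
 (1-\Gamma/d)\,pk\le H_0'(t)\le pk .
\]
Moreover, $t_{\lfloor n/2\rfloor+1}<\infty$ w.h.p.
\end{proposition}

The proof is in Section~\ref{sec:pf-background}.

\subsection{Exploration of the Dense Component}

Let $\tau_1\le\dots\le\tau_{n_1}$ be the exploration times of the vertices of
$V_1$, so that $\tau_1=t_{K_1}$. The next result, proved in
Section~\ref{sec:pf-burst}, says that the dense phase follows a long pause,
ends quickly, and contains few background vertices.

\begin{proposition}[The dense phase]
\label{prop:burst}
The following hold.
\begin{enumerate}
\item[(i)] \emph{(Entry.)} We have $K_1=\OP(n^{1-\alpha})$. W.h.p.,
$\tau_1<\infty$ and $t_{K_1-1}<\tau_1-3\eps$.
\item[(ii)] \emph{(Duration.)} W.h.p.,
$\tau_1\le t_m<t_{2m}\le\tau_{n_1}\le\tau_1+2\eps$.
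\item[(iii)] \emph{(Background vertices.)} We have $N_0(t_{2m})=\oP(m)$ and
$N_0(\tau_1+5\eps)-N_0(\tau_1)=\OP(d\log n/\xi)$.
\end{enumerate}
\end{proposition}

\section{Detection of the Dense Phase}
\label{sec:detection}

\subsection{The Doubling Time}

\begin{lemma}
\label{lem:doubling}
We have $\xi n_1\Delta=\log2+\oP(1)$.
\end{lemma}

\begin{proof}
All estimates below are uniform over $t\in[t_m,t_{2m}]$. On this interval
$m\le N(t)\le2m$, so Proposition~\ref{prop:burst}(iii) gives
$N_1(t)=(1+\oP(1))N(t)$. By~\eqref{eq:spacings}, $m\ll n_1$ and the strong law
of large numbers, $x_i=(1+\oP(1))\,i/n_1$ uniformly over $m/2\le i\le2m+1$.
Hence \eqref{eq:sandwich} gives
\[
 H_1(t)=(1+\oP(1))\,N(t)/n_1 .
\]
Because $\xi n_1\to\infty$, this is $\oP(1)\cdot\xi N(t)$, and
Lemma~\ref{lem:slope} gives $H_1'(t)=(1+\oP(1))\,\xi N(t)$ between exploration
times. Therefore
\[
 \log2+\oP(1)=\log\frac{H_1(t_{2m})}{H_1(t_m)}
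 =\int_{t_m}^{t_{2m}}\frac{H_1'(t)}{H_1(t)}\,dt
 =(1+\oP(1))\,\xi n_1\Delta . \qedhere
\]
\end{proof}

\subsection{Detecting Both Endpoints}

\begin{proposition}
\label{prop:endpoints}
W.h.p., $\wh K_1=K_1$, $V_1\subseteq\wh V_1$, and
$\wh K_2-K_2^\star=\wh n_1-n_1=|\wh V_1\cap V_0|$. This common value is
$\OP(d\log n/\xi)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:doubling}, $w/\eps=3\xi n_1\Delta$ tends in probability to
$3\log2\in(2,3)$. Thus $2\eps\le w\le3\eps$ w.h.p. With
Proposition~\ref{prop:burst}(i) and~(ii), this gives, w.h.p.,
\[
 t_{K_1-1}<\tau_1-3\eps\le t_m-w\le\tau_1\le\tau_{n_1}
 \le t_m+w\le\tau_1+5\eps .
\]
So $\wh K_1=K_1$, and $\wh V_1$ consists of $V_1$ and of some vertices of $V_0$
explored during $(\tau_1,\tau_1+5\eps]$. Proposition~\ref{prop:burst}(iii)
bounds their number, and the identities follow from $|\wh V_1|=\wh n_1$.
\end{proof}

\subsection{Estimation of the Size Parameter $\alpha$}

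\begin{corollary}
\label{cor:alpha}
We have $\wh n_1/n_1=1+\oP(1)$ and
$|\wh\alpha-\alpha|=\OP(n^{1-\alpha}p/\xi)$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:endpoints} and $|n_1-n^\alpha|\le1$ give
$\wh n_1/n^\alpha=1+\OP(d\eps)$, where $d\eps\to0$. Hence
$\wh\alpha-\alpha=\log(\wh n_1/n^\alpha)/\log n=\OP(d\eps/\log n)$, and
$d\eps/\log n=np/(\xi n_1)$.
\end{proof}

\section{Estimating $p$ and $\xi$}
\label{sec:estimation}

\subsection{The background density}

\begin{proposition}
\label{prop:p}
We have $\wh p/p=1+\OP(1/d+1/\sqrt n)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:burst},
$N(\tau_{n_1})\le n_1+K_1+\OP(d\log n/\xi)=\oP(n)$. So, w.h.p., all of $V_1$ is
explored before step $\lfloor n/3\rfloor$, and
$t_{\lfloor n/2\rfloor+1}<\infty$ by Proposition~\ref{prop:background}. On this
event, for $\lfloor n/3\rfloor\le k\le\lfloor n/2\rfloor+1$, the vertex $u_k$
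is the $(k-n_1)$-th explored vertex of $V_0$, so $H_0(t_k)=y_{k-n_1}$.
By~\eqref{eq:spacings},
\[
 H_0(t_{k+1})-H_0(t_k)=\frac{E_{k-n_1}}{n-k}\qquad(k\in\mathcal W).
\]
Integrating the bounds of Proposition~\ref{prop:background} over
$(t_k,t_{k+1})$ yields
\[
 (1-\Gamma/d)\,pk(n-k)(t_{k+1}-t_k)\le E_{k-n_1}\le pk(n-k)(t_{k+1}-t_k).
\]
Let $\overline E:=|\mathcal W|^{-1}\sum_{k\in\mathcal W}E_{k-n_1}$. Averaging
over $\mathcal W$, we find $1-\Gamma/d\le\overline E\,\wh p/p\le1$. Finally,
$\overline E=1+\OP(1/\sqrt n)$ by Chebyshev's inequality.
\end{proof}

\subsection{The internal density and the vertices of $V_1$}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:recovery}]
By Lemma~\ref{lem:doubling} and Corollary~\ref{cor:alpha},
\[
 \frac{\wh\xi}{\xi}=\frac{\log2}{\xi n_1\Delta}\cdot\frac{n_1}{\wh n_1}
 =1+\oP(1).
\]
With Corollary~\ref{cor:alpha} and Proposition~\ref{prop:p}, this proves part~2
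of Theorem~\ref{thm:main}. Part~1 and Theorem~\ref{thm:recovery} are contained
in Proposition~\ref{prop:endpoints}.
\end{proof}

\section{Proofs of Section~\ref{sec:curve}}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:sellke}}
\label{sec:pf-sellke}

We check that the two processes have the same transitions. Fix a history
$h=(u_i,t_i)_{i\le k}$ with explored set $I$. For $v\notin I$, put
$H_v^h(t):=\sum_{i\le k}\phi_{p_{u_iv}}(t-t_i)$, and define a tentative time by
\[
 R_v:=\min_{i\le k}\,(t_i+W_{u_iv})\quad\text{in the cascade},\qquad
 R_v:=\inf\{t:H_v^h(t)\ge Q_v\}\quad\text{in the threshold process}.
\]
In both cases $\pr(R_v>t)=\exp(-H_v^h(t))$. For fixed $h$, the variables $R_v$
are independent of one another and of the process run on $I$ alone, since all
of these use disjoint sets of weights or thresholds.

Either process has history $h$ exactly when the process run on $I$ alone has
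history $h$ and $R_v>t_k$ for every $v\notin I$. Given the history, the
variables $R_v$ are therefore independent in both processes, with
\[
 \pr(R_v>t\mid h)=\exp\bigl(H_v^h(t_k)-H_v^h(t)\bigr),\qquad t\ge t_k .
\]
These laws have no finite atoms, so ties between finite times have probability
zero. Each process next explores the vertex with the smallest $R_v$, at that
time, and stops if all $R_v$ are infinite. The lemma follows by induction
on~$k$. \qed

\subsection{Proof of Proposition~\ref{prop:background}}
\label{sec:pf-background}

Let $\Gamma:=3\sup_{k\ge1}k^{-1}\sum_{j=1}^kE_j$. It is almost surely finite by
the strong law, and its distribution does not depend on $n$. Take $k\le n/2$
and $t_k<t<t_{k+1}$. Then $N_0(t)\le k$, and $n_0-j\ge n/3$ for all $j\le k$.
So \eqref{eq:sandwich} and~\eqref{eq:spacings} give
\[
 H_0(t)<y_{k+1}\le\frac{\Gamma k}{n}=\frac{\Gamma}{d}\,pk ,
\]
and Lemma~\ref{lem:slope} gives the bounds on $H_0'$.

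W.h.p.\ $\Gamma<d$. In that case $H_0$ is bounded on $(t_k,t_{k+1})$, while its
slope there is at least a positive constant. Thus $t_k<\infty$ implies
$t_{k+1}<\infty$ for every $k\le n/2$. \qed

\subsection{Proof of Proposition~\ref{prop:burst}}
\label{sec:pf-burst}

\noindent\textit{(i) Entry.}
Let $J:=|\{j:y_j<x_1\}|\ge1$. By symmetry, each threshold in
$V_0\setminus\{u_1\}$ lies below $x_1$ with probability $1/(n_1+1)$. Hence
$\E J=n/(n_1+1)$, and $J=\OP(n^{1-\alpha})$.

For $t<\tau_1$ we have $H_0(t)=H_1(t)<x_1$, so $N(t)\le J$. W.h.p.\ $J\le n/2$,
whereas more than $n/2$ vertices are eventually explored by
Proposition~\ref{prop:background}. Thus $\tau_1<\infty$ w.h.p., and we work on
this event for the rest of the proof. We then have
\[
 H_0(\tau_1)=H_1(\tau_1)=x_1,\qquad N_0(\tau_1)=J,\qquad K_1=J+1,\qquad
 H_0(t_J)=y_J .
\]
The thresholds in $V_0\setminus\{u_1\}$ are independent of $x_1$ and have
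density at most $1$. So, for every $z>0$,
\[
 \pr(x_1-y_J\le z)
 \le\pr(x_1\le z)+\sum_{v\in V_0\setminus\{u_1\}}\pr(x_1-z\le Q_v\le x_1)
 \le nz .
\]
It follows that $1/(x_1-y_J)=\OP(n)$. By Lemma~\ref{lem:slope}, $H_0'\le pJ$ on
$(t_J,\tau_1)$. Therefore, by~\eqref{eq:scales},
\[
 \frac{\eps}{\tau_1-t_{K_1-1}}\le\frac{\eps\,pJ}{x_1-y_J}
 =\OP\bigl(\eps\,d\,n^{1-\alpha}\bigr)=\oP(1).
\]

\medskip
\noindent\textit{(ii) Duration.}
Since $\alpha>1/2$, we have $K_1\le m$ w.h.p., and $2m\le n_1$. This gives
$\tau_1\le t_m$ and $t_{2m}\le\tau_{n_1}$. To bound $\tau_{n_1}-\tau_1$,
consider
\[
 S:=\sum_{i=1}^{n_1-1}\frac{x_{i+1}-x_i}{i}
 =\frac1{n_1}\sum_{i=1}^{n_1-1}\Bigl(\frac1i+\frac1{n_1-i}\Bigr)E'_i .
\]
We have $\E S=(2\alpha+o(1))\log n/n_1$ and $\Var S=\mathcal O(n_1^{-2})$, so
$S=(2\alpha+\oP(1))\,\xi\eps$ by Chebyshev's inequality. Since
$x_1=\OP(1/n_1)$ and $\eps\to0$, we also have $x_1+S=\oP(\xi)$.

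For $1\le i<n_1$, the definition of $S$ gives
$x_{i+1}\le x_1+iS\le i(x_1+S)$. By Lemma~\ref{lem:slope}
and~\eqref{eq:sandwich},
\[
 H_1'(t)\ge\xi i-x_{i+1}\ge i\,(\xi-x_1-S)
 \qquad\text{for almost every }t\in(\tau_i,\tau_{i+1}).
\]
On this interval $H_1$ increases by at most $x_{i+1}-x_i$. W.h.p.\
$\xi-x_1-S>0$, and then, by induction, every $\tau_i$ is finite and
\[
 \tau_{n_1}-\tau_1
 \le\sum_{i=1}^{n_1-1}\frac{x_{i+1}-x_i}{i\,(\xi-x_1-S)}
 =\frac{S}{\xi-x_1-S}=(2\alpha+\oP(1))\,\eps .
\]
As $\alpha<1$, this is at most $2\eps$ w.h.p.

\medskip
\noindent\textit{(iii) Background vertices.}
For $L\in\{2m,2n_1\}$, let $Z_L:=|\{j:x_1<y_j\le x_1+5\eps pL\}|$. The
independence and the density bound used in~(i) give $\E Z_L\le5\eps dL$. Since
$d\eps\to0$ and $J=\oP(\sqrt n)$, we obtain $J+Z_L=\oP(L)$.

We have $H_0(\tau_1)=x_1$, and $H_0'\le pL$ before time $t_L$. Hence
\begin{equation}
\label{eq:leak}
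 H_0(t)\le x_1+5\eps pL
 \quad\text{and}\quad
 N_0(t)\le J+Z_L
 \qquad\text{for all }t\le\min\{t_L,\tau_1+5\eps\}.
\end{equation}
First take $L=2m$. By~(ii), \eqref{eq:leak} applies w.h.p.\ at $t=t_{2m}$, so
$N_0(t_{2m})=\oP(m)$.

Now take $L=2n_1$. If $t_L\le\tau_1+5\eps$, then \eqref{eq:leak} gives
$n_1\le N_0(t_L)\le J+Z_L$, which has probability $o(1)$. So \eqref{eq:leak}
applies w.h.p.\ at $t=\tau_1+5\eps$, and
\[
 N_0(\tau_1+5\eps)-N_0(\tau_1)\le Z_{2n_1}=\OP(\eps dn_1)=\OP(d\log n/\xi).
\]
This completes the proof. \qed

\end{document}
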